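\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{organization}{Organization of the paper}
\numberwithin{equation}{section}

\begin{document}

\title{Connected sums that need fewer surgeries than their summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The surgery number of a closed, oriented 3-manifold is the least number of components of a link in the 3-sphere on which Dehn surgery yields the manifold. We show that it can collapse under connected sum. For every $n\geq 2$ we construct two hyperbolic integer homology spheres, each of surgery number exactly $n$, whose connected sum has surgery number two, the smallest value possible for a reducible homology sphere. There are similar examples with the homology of $S^1\times S^2$. In general the surgery numbers $a$, $b$, $c$ of two manifolds and their sum obey the triangle inequalities, and we realize every triple with $|a-b|+2\leq c\leq a+b$. The same cancellation occurs for band surgery on knots, and it forces the surgery number of a random Heegaard splitting to grow sublinearly.
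\end{abstract}

\maketitle

\section{Introduction}

By the work of Lickorish \cite{Lickorish} and Wallace \cite{Wallace}, any closed, oriented 3-manifold $Y$ can be presented by Dehn surgery on a link in $S^3$. The least number of components in such a presentation, rational coefficients being allowed, is the \emph{surgery number} $DS(Y)$; see Auckly \cite{Auckly}. It is a basic measure of the complexity of $Y$, but it is hard to estimate from below, and little is known about how it responds to even the simplest operations. This paper is about its behavior under connected sum.

The oldest lower bound for $DS(Y)$ is the \emph{weight} of $\pi_1(Y)$, the least number of normal generators. Homology spheres for which this bound exceeds one were found only recently, by Chen and Lodha \cite{CL}. Another bound comes from essential 2-spheres: by theorems of Gordon and Luecke \cite[Corollary 3.1]{GL} and of Gabai \cite[Theorem 8.3]{Gabai}, a non-prime manifold with the homology of $S^3$ or of $S^1\times S^2$ has $DS\geq 2$. Irreducible manifolds with cyclic homology and $DS\geq 2$ appear in \cite{BL,Auckly,HKL,LP}, among other places. The first with homology $\Z$ are due to Hedden, Kim, Mark and Park \cite{HKMP}. No manifold with cyclic homology was known to need more than two components until Daemi, Liu and Miller Eismeier \cite{DLM} used Fr{\o}yshov's instanton invariant $q_3$ \cite{Froyshov} to show that the sum of $n$ Poincar\'e spheres needs $n$.

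Taking split unions of links shows that $DS(Y\#Y')\leq DS(Y)+DS(Y')$. Equality can fail, since a surgery on the trefoil produces a sum of two lens spaces \cite{Moser}. Even so, the evidence has suggested that a sum is at least as complicated as its summands. The weight cannot decrease when a summand is added. The cabling conjecture \cite{GS} predicts that each prime summand of a surgery on a knot is again a surgery on a knot. Auckly asked whether a sum of $n$ nontrivial homology spheres always has surgery number at least $n$ \cite[Problem 3.102(A)]{Kirby}, and it is shown in \cite{DLM} that $DS$ is additive on an infinite family of Brieskorn spheres. One is led to the following question.

\begin{question}\label{question:monotone}
Is $DS(Y\#Y')\geq DS(Y)$ for all $Y$ and $Y'$? If not, is $DS(Y)$ at least bounded by some function of $DS(Y\#Y')$?
\end{question}

We show that both answers are negative, already for homology spheres.

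\begin{theoremalpha}\label{theorem:A}
For every $n\geq 2$ there are oriented integer homology spheres $Y$ and $Y'$ with the following properties.
\begin{enumerate}
\item $Y$ and $Y'$ are hyperbolic and have Heegaard genus two.
\item $DS(Y)=DS(Y')=n$.
\item $DS(Y\#Y')=2$.
\item $DS(Y\#{-Y})\leq 4$.
\end{enumerate}
\end{theoremalpha}

By the theorem of Gordon and Luecke, the value in (3) cannot be lowered. We know of no earlier example of closed, oriented 3-manifolds with $DS(Y\#Y')<DS(Y)$. The theorem also shows that the prediction of the cabling conjecture about summands has no analogue for links of two components.

The proof has two ingredients. The first is classical, and is familiar from Heegaard Floer theory \cite{OS} and from trisections \cite{GK}: three handlebodies bounded by one surface of genus $g$ determine three closed manifolds, and the sum of two of them is obtained from the third by surgery on $g$ curves. It follows that a manifold of Heegaard genus $g$ is a summand of one with $DS\leq g$. In particular, a lower bound for $DS$ which cannot decrease under connected sum never exceeds the Heegaard genus. The second ingredient is the inequality for $q_3$ proved in \cite{DLM}, which we use as a black box. We build a chain of triples in genus two whose surgery cobordisms are all definite. Along the chain $q_3$ increases by one at each step, while the genus stays fixed. One more triple then cancels everything that has accumulated.

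\subsubsection*{Examples with first homology $\Z$}
The construction adapts to the class of manifolds studied in \cite{HKMP}.

\begin{theoremalpha}\label{theorem:B}
For every $n$ there are a closed, oriented hyperbolic $3$-manifold $M$ and a hyperbolic integer homology sphere $Y'$ such that
\begin{enumerate}
\item $H_1(M)\cong\Z$ and $\pi_1(M)$ has weight one;
\item $DS(M)\geq n$;
\item $DS(M\#Y')=2$.
\end{enumerate}
\end{theoremalpha}

\subsubsection*{Which values occur}
The three surgery numbers attached to a connected sum satisfy the triangle inequalities. Away from the two lowest values these are the only relations among them.

\begin{theoremalpha}\label{theorem:C}
Let $a$, $b$, $c$ be positive integers.
\begin{enumerate}
\item If $DS(Y)=a$, $DS(Y')=b$ and $DS(Y\#Y')=c$, then $|a-b|\leq c\leq a+b$.
\item If $|a-b|+2\leq c\leq a+b$, then there are rational homology spheres $Y$ and $Y'$ with $DS(Y)=a$, $DS(Y')=b$ and $DS(Y\#Y')=c$.
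\end{enumerate}
\end{theoremalpha}

We do not determine which triples with $c=|a-b|$ or $c=|a-b|+1$ occur. Nor do we settle Auckly's question. Our examples do show that the bound he proposed could not be improved by assuming the summands to be complicated: summing copies of $Y\#Y'$ gives $2m$ summands, each of surgery number $n$, whose sum has $DS\leq 2m$.

\subsubsection*{Knots}
Brittenham and Hermiller \cite{BH} discovered that the unknotting number is not additive under connected sum. For band surgery, and for rational tangle replacement in general, Theorem~\ref{theorem:A} gives a much stronger failure.

\begin{corollaryalpha}\label{corollary:D}
For every $n$ there are knots $K$ and $K'$ in $S^3$ such that $K\#K'$ can be unknotted by two band surgeries, while neither $K$ nor $K'$ can be unknotted by fewer than $n$ rational tangle replacements.
\end{corollaryalpha}

\subsubsection*{Upper bounds}
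Cancellation between summands also limits the surgery number of irreducible manifolds. Fix a handlebody of genus $g$. For a mapping class $\varphi$ of its boundary, let $X_\varphi$ be the result of gluing two copies of the handlebody by $\varphi$.

\begin{theoremalpha}\label{theorem:E}
\begin{enumerate}
\item If $\varphi$ is a product of $k\geq 1$ commutators, then $DS(X_\varphi)\leq 8gk$.
\item Let $\varphi_n$ be the $n$th step of a random walk on the mapping class group whose step distribution is symmetric and finitely supported. Then the expected value of $DS(X_{\varphi_n})$ is $O(n/\log n)$.
\end{enumerate}
\end{theoremalpha}

When $g\geq 2$ and the steps generate the group, the volume of $X_{\varphi_n}$ grows linearly \cite{Viaggi}. So the surgery number of a random 3-manifold is negligible compared with its volume.

\begin{organization}
Section~\ref{section:topology} collects what we need about Heegaard triples and proves a criterion for hyperbolicity. Section~\ref{section:instanton} states the results of \cite{DLM}. In Section~\ref{section:computation} we construct the examples, compute their surgery numbers, and prove Theorems~\ref{theorem:A} and~\ref{theorem:B} and Corollary~\ref{corollary:D}. Theorem~\ref{theorem:C} is proved in Section~\ref{section:values}, and Theorem~\ref{theorem:E} in Section~\ref{section:upper}.
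\end{organization}

\section{Some topological preliminaries}\label{section:topology}

Closed 3-manifolds are connected and oriented, and equalities between them preserve orientation. Let $d(Y,Y')$ be the least number of components of a link in $Y$ on which Dehn surgery yields $Y'$. A surgery can be undone by surgery on the dual link, and any link can be isotoped off the dual link, so $d$ is a metric. We have
\[
DS(Y)=d(S^3,Y)=DS(-Y)\qquad\text{and}\qquad d(Y\#Z,Y'\#Z)\leq d(Y,Y').
\]

Let $\Sigma$ be a closed, oriented surface of genus $g$. A \emph{handlebody on $\Sigma$} is a handlebody whose boundary is identified with $\Sigma$. The mapping class group of $\Sigma$ acts on these. A \emph{meridian} of a handlebody is an essential simple closed curve in $\Sigma$ which bounds a disk in it, and a \emph{cut system} is a collection of $g$ disjoint meridians with planar complement. For handlebodies $A$ and $B$ on $\Sigma$, put
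\[
Y(A,B)=A\cup(\Sigma\times[0,1])\cup B,
\]
with $A$ attached to $\Sigma\times\{0\}$ and with the orientation of the product. Then
\[
Y(B,A)=-Y(A,B),\qquad Y(\varphi A,\varphi B)=Y(A,B),\qquad Y(A,A)=\#^g(S^1\times S^2).
\]

\begin{proposition}\label{prop:triple}
Let $A$, $B$, $C$ be handlebodies on $\Sigma$, and let $\beta$ be a cut system for $B$. Surgery on the link $\beta\times\{\frac12\}\subset Y(A,C)$, with the surface framing, yields $Y(A,B)\#Y(B,C)$.
\end{proposition}

\begin{proof}
The surface $\Sigma\times\{\frac12\}$ meets the boundary of a neighborhood of each component of $\beta$ in two curves, and these bound disks in the surgery solid torus. The two disks divide the solid torus into two 2-handles, one attached to each side of the surface. Together the $2g$ disks cap off the planar surface $\Sigma\setminus\nu(\beta)$ to a sphere. On one side of this sphere lies $A$ with 2-handles attached along $\beta$, which is $Y(A,B)$ minus a ball. On the other side lies $Y(B,C)$ minus a ball.
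\end{proof}

\begin{corollary}\label{cor:genus}
If $Y$ has a Heegaard splitting of genus $g$, then $DS(Y\#Y')\leq g$ for some $Y'$, and $DS(Y\#{-Y})\leq 2g$.
\end{corollary}

\begin{proof}
Write $Y=Y(A,B)$. For the first claim, apply Proposition~\ref{prop:triple} with $C$ chosen so that $Y(A,C)=S^3$. For the second take $C=A$, and note that $\#^g(S^1\times S^2)$ is surgery on a $g$-component unlink.
\end{proof}

We will need the linking matrix of the link in Proposition~\ref{prop:triple}. Write $L_A$ for the kernel of $H_1(\Sigma)\to H_1(A)$. The group $H_1(Y(A,C))$ is $H_1(\Sigma)/(L_A+L_C)$.

\begin{lemma}\label{lemma:linking}
Suppose $Y(A,C)$ is an integer homology sphere. The linking matrix of a surface-framed link in $\Sigma\times\{\frac12\}$ depends only on $L_A$, on $L_C$, and on the classes of its components in $H_1(\Sigma)$.
\end{lemma}

\begin{proof}
We have $H_1(\Sigma)=L_A\oplus L_C$. Let $x$ and $y$ be curves in $\Sigma$, and decompose $[x]=x_A+x_C$ accordingly. Then $x\times\{0\}$ is homologous in $A$ to a cycle in $\Sigma\times\{0\}$ representing $x_C$. That cycle bounds the union of a vertical chain and a chain in $C$. Hence the linking number of $x\times\{0\}$ with $y\times\{\frac12\}$ is $x_C\cdot[y]$, up to a universal sign.
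\end{proof}

For a simple closed curve $\delta\subset\Sigma$, let $\tau_\delta$ be the Dehn twist about $\delta$. We take the handedness for which $Y(A,\tau_\delta C)$ is obtained from $Y(A,C)$ by $(-1)$-surgery on $\delta\times\{\frac12\}$, measured against the surface framing \cite{Lickorish}. Given curves $\delta_1,\dots,\delta_r$, their \emph{stacked link} is
\[
\delta_1\times\{t_1\}\cup\dots\cup\delta_r\times\{t_r\}\subset Y(A,C),\qquad 0<t_1<\dots<t_r<1.
\]
Performing $(-1/N)$-surgery on each of its components yields $Y(A,\tau_{\delta_1}^N\cdots\tau_{\delta_r}^NC)$. If the curves are separating, then the components bound disjoint surfaces in their levels. In that case the linking numbers vanish, the surface framings are the Seifert framings, and the twists act trivially on $H_1(\Sigma)$.

Recall that two curves \emph{fill} $\Sigma$ if every essential curve meets at least one of them essentially.

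\begin{proposition}\label{prop:hyperbolic}
Let $g=2$ and $r\geq 2$, and let $\delta_1,\dots,\delta_r$ be essential separating curves. Suppose that $\delta_i$ and $\delta_{i+1}$ fill $\Sigma$ for each $i$, that $\delta_1$ is not a meridian of $A$, and that $\delta_r$ is not a meridian of $C$. Then the exterior $E$ of the stacked link in $Y(A,C)$ is hyperbolic. Consequently $Y(A,\tau_{\delta_1}^N\cdots\tau_{\delta_r}^NC)$ is hyperbolic for all large $N$.
\end{proposition}

\begin{proof}
Let $F_i=E\cap(\Sigma\times\{t_i\})$, a pair of once-punctured tori, and let $F=\bigcup F_i$. Cutting $E$ along $F$ gives two handlebodies and $r-1$ copies of $\Sigma\times I$. The surface $F$ is incompressible in the product pieces. If $F_1$ compressed in $A$, then either the compressing curve would be parallel to $\delta_1$, or the compression would turn a punctured torus into a disk bounded by $\delta_1$. Both are excluded, and the same holds for $F_r$ in $C$. So $F$ is incompressible. Since the pieces are irreducible, so is $E$.

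Let $T\subset E$ be an incompressible torus meeting $F$ minimally. No piece contains an incompressible torus, so $F$ cuts $T$ into annuli whose boundary curves are essential in $F$.

Consider such an annulus in a product piece. If it joined $F_i$ to $F_{i+1}$, it would give an essential curve that can be made disjoint from both $\delta_i$ and $\delta_{i+1}$. So its boundary lies in a single level, say that of $F_i$, and it is parallel to an annulus $R$ in that level \cite[Corollary 3.2]{Waldhausen:large}. By minimality $R\not\subset F_i$, so $R$ is a neighborhood of $\delta_i$. As $r\geq 2$, every $F_i$ borders a product piece. Hence all curves of $T\cap F$ are boundary parallel in $F$.

Next consider an annulus in a handlebody piece, say in $A$. Its boundary curves are parallel to $\delta_1$, so they cobound an annulus $R\subset\partial A$. The two annuli form a torus. This torus does not lie in a ball, because $\delta_1$ is nontrivial in $\pi_1(A)$, so it bounds a solid torus in $A$. Now $\delta_1$ bounds a punctured torus, and a nontrivial commutator in a free group is not a proper power \cite{Schutzenberger}. Thus $\delta_1$ winds once around the solid torus, and our annulus is parallel to $R$. Again $R$ is a neighborhood of $\delta_1$ by minimality.

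It follows that $T$ meets only one $F_i$, and that on each side of $F_i$ its annuli are nested around $\delta_i$. Being connected, $T$ has one annulus on each side, and is boundary parallel. So $E$ is atoroidal. It is not Seifert fibered: a component of $F_1$ is essential and is not an annulus, so it would be horizontal and would meet every component of $\partial E$. Both conclusions now follow from Thurston's hyperbolization and hyperbolic Dehn surgery theorems \cite{Thurston}.
\end{proof}

Finally we need a supply of curves to which the proposition applies.

\begin{lemma}\label{lemma:trefoil}
Let $g=2$, suppose $Y(A,B)=S^3$, and let $\gamma\subset\Sigma$ be an essential curve. There is a separating curve $\delta\subset\Sigma$ which is a left-handed trefoil in $Y(A,B)$, and such that $\gamma$ and $\delta$ fill $\Sigma$.
\end{lemma}

\begin{proof}
Two pages of a fibered knot of genus one form a Heegaard surface of genus two, on which the knot is a separating curve. The genus two splitting of $S^3$ is unique \cite{Waldhausen:sphere}. So $\Sigma$ contains a separating left-handed trefoil $\delta'$ and a separating figure-eight knot $\epsilon$.

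Let $\mathcal G$ be the group of mapping classes which extend over both $A$ and $B$. It is known that $\mathcal G$ contains a pseudo-Anosov element (see \cite{HIKK}), and here is a short argument. The monodromy of $\epsilon$ gives an element of $\mathcal G$ which is pseudo-Anosov on both sides of $\epsilon$. So the only multicurve that $\mathcal G$ could preserve is $\epsilon$. But $\mathcal G$ also contains the twist about a separating curve which is a meridian of both handlebodies. That curve is unknotted, so it differs from $\epsilon$, and distinct separating curves in genus two intersect. Hence $\mathcal G$ is infinite and irreducible, and it contains a pseudo-Anosov element $f$ by Ivanov's theorem \cite{Ivanov}.

Each $f^j(\delta')$ is a separating left-handed trefoil. Its distance from $\gamma$ in the curve complex tends to infinity with $j$ \cite{MM}, and curves at distance at least three fill.
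\end{proof}

\section{Instanton homology and the surgery bound of Daemi, Liu and Miller Eismeier}\label{section:instanton}

Let $P$ be the Poincar\'e sphere, oriented as $(-1)$-surgery on the left-handed trefoil. The next theorem is all the gauge theory that we use. The invariant in it was introduced for integer homology spheres by Fr{\o}yshov \cite{Froyshov}.

\begin{theorem}[{\cite[Theorem 2 and Corollary 1]{DLM}}]\label{thm:DLM}
There is an integer invariant $q_3$ of oriented $\F_2$-homology spheres with the following properties.
\begin{enumerate}
\item $q_3(-Y)=-q_3(Y)$. In particular $q_3(S^3)=0$.
\item If $W$ is a smooth cobordism from $Y$ to $Y'$ and $H_1(W;\Z)$ has no $2$-torsion, then
\[
-b^+(W)\leq q_3(Y')-q_3(Y)\leq b^-(W).
\]
\item If $Y$ is an integer homology sphere, then $q_3(Y\#P)=q_3(Y)+1$.
\item $|q_3(Y)|\leq DS(Y)$.
\end{enumerate}
\end{theorem}

We record the two consequences that will be applied.

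\begin{lemma}\label{lemma:monotone}
Let $Y$ be an integer homology sphere, and let $Y'$ be an $\F_2$-homology sphere obtained by integral surgery on a link in $Y$ with linking matrix $\Lambda$. If $\Lambda$ is negative definite, then $q_3(Y')\geq q_3(Y)$. If $\Lambda$ is positive definite, then $q_3(Y')\leq q_3(Y)$.
\end{lemma}

\begin{proof}
The trace of the surgery has trivial first homology and intersection form $\Lambda$. Apply Theorem~\ref{thm:DLM}(2).
\end{proof}

For $N\geq 1$ let $P_N$ denote $(-1/N)$-surgery on the left-handed trefoil.

\begin{lemma}\label{lemma:block}
If $Y$ is an integer homology sphere, then $q_3(Y\#P_N)\geq q_3(Y)+1$.
\end{lemma}

\begin{proof}
The manifold $P_N$ is $(-1)$-surgery on $N$ parallel copies of the trefoil with zero linking numbers. Surgery on one copy gives $P$, in which the others have linking matrix $-I$. So $q_3(Y\#P_N)\geq q_3(Y\#P)=q_3(Y)+1$.
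\end{proof}

\section{Computation of the surgery numbers}\label{section:computation}

In this section $\Sigma$ is the connected sum of two tori $T_1$ and $T_2$. On $T_i$ choose oriented curves $m_i$ and $l_i$ which meet once and avoid the disk used for the sum. Let $V_\infty$ be the handlebody with cut system $(m_1,m_2)$. For $k\in\Z$ let $V_k$ be the handlebody with cut system
\[
\beta_k=(l_1+km_1,\ l_2+km_2).
\]
Then $Y(V_\infty,V_k)=Y(V_k,V_{k+1})=S^3$ for all $k$.

The splitting $Y(V_\infty,V_{k+1})$ is the sum of two genus one splittings of $S^3$. In each of them, the relevant component of $\beta_k$ meets both meridians once, so it is an unknot with surface framing $\pm1$. The sign does not depend on $k$, because twisting along $m_i$ fixes the slope $m_i$ and shifts $k$. Reversing the orientation of $m_i$ mirrors the configuration and changes the sign. We may therefore orient the $m_i$ so that
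\begin{equation}\label{equation:definite}
\text{$\beta_k$, with the surface framing, has linking matrix $+I$ in $Y(V_\infty,V_{k+1})$.}
\end{equation}

Using Lemma~\ref{lemma:trefoil}, choose separating curves $\delta_1,\delta_2,\dots$ such that $\delta_k$ is a left-handed trefoil in $Y(V_{k-1},V_k)$ and any two consecutive curves fill $\Sigma$. Fix $N\geq 1$, put $\psi_k=\tau_{\delta_1}^N\cdots\tau_{\delta_k}^N$ with $\psi_0$ the identity, and define
\[
Y_k=Y(V_\infty,\psi_kV_k),\qquad Y_k^+=Y(V_\infty,\psi_kV_{k+1}).
\]
Each of these is an integer homology sphere, obtained by $(-1/N)$-surgery on the stacked link of $\delta_1,\dots,\delta_k$ in a copy of $S^3$.

\begin{theorem}\label{thm:computation}
For all $n\geq 0$ and $N\geq 1$,
\[
q_3(Y_n)=q_3(Y_n^+)=DS(Y_n)=DS(Y_n^+)=n.
\]
\end{theorem}

\begin{proof}
Both surgery numbers are at most $n$. By Theorem~\ref{thm:DLM}(4), it suffices to show that both values of $q_3$ are at least $n$.

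Let $k\geq 1$, and apply Proposition~\ref{prop:triple} to
\[
A=V_\infty,\qquad B=\psi_{k-1}V_{k-1},\qquad C=\psi_kV_k.
\]
Here $Y(A,C)=Y_k$ and $Y(A,B)=Y_{k-1}$, while
\[
Y(B,C)=Y(V_{k-1},\tau_{\delta_k}^NV_k)=P_N.
\]
So surgery on $\psi_{k-1}(\beta_{k-1})\subset Y_k$ yields $Y_{k-1}\#P_N$. The maps $\psi_{k-1}$ and $\psi_k$ act trivially on $H_1(\Sigma)$. By Lemma~\ref{lemma:linking} and \eqref{equation:definite}, the linking matrix of this surgery is $+I$. Lemmas~\ref{lemma:monotone} and~\ref{lemma:block} now give
\[
q_3(Y_k)\geq q_3(Y_{k-1}\#P_N)\geq q_3(Y_{k-1})+1.
\]
Since $Y_0=S^3$, we conclude that $q_3(Y_n)\geq n$.

Next take $A=V_\infty$, $B=\psi_nV_n$ and $C=\psi_nV_{n+1}$. Now $Y(B,C)=S^3$, so surgery on $\psi_n(\beta_n)\subset Y_n^+$ yields $Y_n$. The linking matrix is again $+I$, and therefore $q_3(Y_n^+)\geq q_3(Y_n)\geq n$.
\end{proof}

The collapse comes from reading the last triple in a different order.

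\begin{proposition}\label{prop:collapse}
For all $n\geq 0$ and $N\geq 1$, the manifold $(-Y_n)\#Y_n^+$ is obtained by integral surgery on a two-component link in $S^3$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:triple} to $A=\psi_nV_n$, $B=V_\infty$ and $C=\psi_nV_{n+1}$. Then $Y(A,B)=-Y_n$ and $Y(B,C)=Y_n^+$, while $Y(A,C)=Y(V_n,V_{n+1})=S^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:A}]
Let $n\geq 2$. The curve $\delta_1$ is not a meridian of $V_\infty$. If it were, then $\tau_{\delta_1}$ would preserve $V_\infty$ and could be dropped from $\psi_n$ without changing $Y_n$, giving $DS(Y_n)\leq n-1$. For the same reason $\delta_n$ is a meridian of neither $V_n$ nor $V_{n+1}$. By Proposition~\ref{prop:hyperbolic}, $Y_n$ and $Y_n^+$ are hyperbolic when $N$ is large. Fix such an $N$, and set $Y=-Y_n$ and $Y'=Y_n^+$.

These manifolds have Heegaard splittings of genus two, and none of smaller genus because they are hyperbolic. This proves (1). Part (2) is Theorem~\ref{thm:computation}, and part (4) is Corollary~\ref{cor:genus}. Proposition~\ref{prop:collapse} gives $DS(Y\#Y')\leq 2$. A reducible homology sphere is not surgery on a knot \cite[Corollary 3.1]{GL}, which proves (3).
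\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:B}]
Let $n\geq 4$; we will obtain $DS(M)\geq n-1$, which suffices. Let $U$ be the handlebody with cut system $(m_1,\ l_2+nm_2)$. Then $Y(V_\infty,U)=S^1\times S^2$ and $Y(U,V_{n+1})=S^3$. Put
\[
M=Y(\psi_nU,V_\infty),\qquad Y'=Y_n^+.
\]
Since $\psi_n$ acts trivially on homology, $H_1(M)\cong\Z$. The group $\pi_1(M)$ has two generators, and after Nielsen moves one of them generates $H_1(M)$. Killing that generator leaves a cyclic group with trivial abelianization. So $\pi_1(M)$ has weight one.

The handlebody $U$ is the image of $V_n$ under a single Dehn twist, or its inverse, about the curve $l_1+(n+1)m_1$. Thus $-M=Y(\psi_n^{-1}V_\infty,U)$ is obtained from $Y_n=Y(\psi_n^{-1}V_\infty,V_n)$ by surgery on a knot. It follows that $DS(M)\geq n-1$.

Let $r\leq n$ be the largest index such that $\delta_r$ is not a meridian of $U$, with $r=0$ if there is none. Then $\psi_nU=\psi_rU$, so $-M$ is surgery on an $r$-component link in $S^1\times S^2$. Hence $n-1\leq r+1$, and $r\geq 2$. By Proposition~\ref{prop:hyperbolic}, $M$ is hyperbolic for large $N$, as is $Y'$.

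Finally, Proposition~\ref{prop:triple}, applied to $\psi_nU$, $V_\infty$ and $\psi_nV_{n+1}$, shows that $DS(M\#Y')\leq 2$. A non-prime homology $S^1\times S^2$ is not surgery on a knot \cite[Theorem 8.3]{Gabai}, so equality holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:D}]
In genus two the hyperelliptic involution extends over every handlebody on $\Sigma$, with quotient a ball containing a trivial 3-string tangle \cite{BirmanHilden}. Thus $Y(A,B)$ is the double cover of $S^3$ branched along a link $K(A,B)$ in 3-bridge position. This link is a knot when $Y(A,B)$ is a homology sphere, and it is the unknot when $Y(A,B)=S^3$ \cite{Waldhausen:involutions}.

Take $A$, $B$, $C$ as in the proof of Proposition~\ref{prop:collapse}, and put $K=K(A,B)$ and $K'=K(B,C)$. Push the tangle of $B$ into the bridge sphere, obtaining three disjoint arcs. Perform band surgery on the unknot $K(A,C)$ along two of these arcs, using bands transverse to the sphere. The result meets the sphere in two points and is a connected sum $K\#K'$.

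On the other hand, a rational tangle replacement changes the double branched cover by Dehn surgery on a knot \cite{Montesinos}. The covers of $K$ and $K'$ are $-Y_n$ and $Y_n^+$, which have surgery number $n$.
\end{proof}

\section{Prescribing the three surgery numbers}\label{section:values}

To obtain the intermediate values in Theorem~\ref{theorem:C}, we change surgery coefficients one at a time. The invariant $q_3$ holds the surgery numbers of the summands fixed, while the first homology drives that of the sum upward.

\begin{lemma}\label{lemma:coefficients}
Let $L\subset S^3$ be a $k$-component link with zero linking numbers, and suppose that $(-1)$-surgery on all of its components gives a manifold $Z$ with $q_3(Z)=k$. Let $Z'$ be obtained by changing $j$ of the coefficients to $-3/4$. Then $H_1(Z')\cong(\Z/3)^j$ and $DS(Z')=k$.
\end{lemma}

\begin{proof}
The homology is read off from the linking matrix, and clearly $DS(Z')\leq k$. By a slam-dunk move, $Z'$ is obtained from $Z$ by surgery on $(-4)$-framed meridians of the $j$ components. In $Z$ these have linking matrix $-4I+I=-3I$. Since $Z'$ is an $\F_2$-homology sphere, Lemma~\ref{lemma:monotone} gives $q_3(Z')\geq k$. So $DS(Z')\geq k$.
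\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:C}]
(1) We have $d(Y,Y\#Y')\leq DS(Y')=b$, so $|a-c|\leq b$. Likewise $|b-c|\leq a$. These are the stated inequalities.

(2) We may assume $a\geq b$. Take $N=1$ in Section~\ref{section:computation}, and put
\[
Z=Y_b^+\#(\#^{a-b}P),\qquad Z'=Y_b.
\]
These are $(-1)$-surgeries on links with zero linking numbers, having $a$ and $b$ components respectively. By Theorems~\ref{thm:computation} and~\ref{thm:DLM}(3), $q_3(Z)=a$ and $q_3(Z')=b$. By Proposition~\ref{prop:collapse},
\[
DS(Z\#{-Z'})\leq a-b+2.
\]

Change the $a+b$ coefficients to $-3/4$, one at a time. This gives pairs $(Z_j,Z_j')$ for $0\leq j\leq a+b$, beginning with $(Z,Z')$. By Lemma~\ref{lemma:coefficients}, $DS(Z_j)=a$ and $DS(Z_j')=b$ for every $j$. Consecutive sums $Z_j\#{-Z_j'}$ differ by surgery on a knot, so their surgery numbers differ by at most one. The first has surgery number at most $a-b+2$. The last has first homology $(\Z/3)^{a+b}$, so its surgery number is $a+b$. Every integer $c$ with $a-b+2\leq c\leq a+b$ is therefore attained.
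\end{proof}

\section{Upper bounds from the mapping class group}\label{section:upper}

We return to a surface $\Sigma$ of arbitrary genus $g$. Fix a handlebody $A$ on $\Sigma$, so that $X_\varphi=Y(A,\varphi A)$. Note that $X_{\varphi^{-1}}=-X_\varphi$. The following comparison of products with connected sums is modeled on the one used by Gambaudo and Ghys for closed braids \cite{GG}.

\begin{lemma}\label{lemma:cut}
For any mapping classes $\theta_1,\dots,\theta_k$,
\[
DS(X_{\theta_1\cdots\theta_k})\leq (k-1)g+DS(X_{\theta_1}\#\cdots\#X_{\theta_k}).
\]
\end{lemma}

\begin{proof}
Proposition~\ref{prop:triple}, applied to $A$, $\theta A$ and $\theta\theta'A$, gives $d(X_{\theta\theta'},X_\theta\#X_{\theta'})\leq g$. Apply this $k-1$ times.
\end{proof}

Unlike the product, the connected sum is commutative. So a factor can be cancelled against its inverse wherever the two occur, at a cost of $2g$ by Corollary~\ref{cor:genus}. For random words we pair off blocks of logarithmic length. This device is borrowed from the study of commutator length and of the four-genus; compare \cite{CM,BKLMR}.

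\begin{proof}[Proof of Theorem \ref{theorem:E}]
(1) Write $\varphi$ as a product of $4k$ factors forming $2k$ inverse pairs. Lemma~\ref{lemma:cut} and Corollary~\ref{cor:genus} give
\[
DS(X_\varphi)\leq(4k-1)g+2k\cdot 2g\leq 8gk.
\]

(2) Let $S$ be the support of the step distribution, let $s=\max(|S|,2)$, and put $C_0=g+\max_{\theta\in S}DS(X_\theta)$. By Lemma~\ref{lemma:cut}, if $\theta$ is represented by a word of length $\ell\geq 1$ in $S$, then $DS(X_\theta)\leq C_0\ell$.

For large $n$ put $\ell=\lfloor\frac12\log_s n\rfloor$. Cut the random word $\varphi_n$ into $m=\lfloor n/\ell\rfloor$ blocks of length $\ell$ and a remainder of length less than $\ell$. For a word $w\in S^\ell$, let $p_w$ be its probability, let $N_w$ be the number of blocks equal to $w$, and let $\bar w$ be the inverse word. Symmetry of the distribution gives $p_{\bar w}=p_w$. Pair as many blocks as possible with inverse blocks, and let $u$ be the number left over.

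If $w\neq\bar w$, then $N_w-N_{\bar w}$ is a sum of $m$ independent variables of mean zero and variance $2p_w$. Its absolute value thus has expectation at most $\sqrt{2mp_w}$. If $w=\bar w$, then at most one block equal to $w$ is left over. There are at most $s^\ell\leq\sqrt n$ words, so the Cauchy--Schwarz inequality gives
\[
\mathbb E\,u\leq\sqrt{2ms^\ell}+s^\ell=O(n^{3/4}).
\]

Cutting into blocks costs at most $gm$ by Lemma~\ref{lemma:cut}. There are at most $m/2$ pairs, each costing at most $2g$. Hence
\[
DS(X_{\varphi_n})\leq 2gm+C_0\ell(u+1),
\]
and the expectation of the right side is $O(n/\log n)$.
\end{proof}

\end{document}
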